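# Ratchet Law for the Nodes of Calcium-Driven Discordant Alternans

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations of calcium-driven alternans indicate that the nodes between out-of-phase regions can move towards the pacing site but not away from it. We prove this unidirectional pinning for the coupled maps of Skardal, Karma and Restrepo, near the onset of the calcium instability and in the limit of short electrotonic length. Under any slow change of parameters, each node follows the running minimum of an explicit function. The rule is rate dependent: a fast change can drive the second node away from the pacing site, but never the first. At any distance from onset, we also determine which node positions support a stationary pattern, and obtain the node spacing and jump asymmetry in closed form.

---

Rapidly paced cardiac cells often alternate from beat to beat in action potential duration (APD) and peak calcium concentration. In tissue, neighboring regions may alternate in opposite phase. Such spatially discordant alternans (SDA) produces steep gradients of refractoriness at the nodes between these regions, and so favors conduction block and reentry [1,2]. Where the nodes sit, and whether pacing can remove them, are therefore basic questions.

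For voltage-driven alternans, the amplitude equation of Echebarria and Karma explains how conduction velocity (CV) restitution creates and moves nodes [3]. Skardal, Karma and Restrepo extended this framework to calcium-driven alternans [4,5]. They showed that the calcium amplitude can jump at a node and computed the values on either side of a "normal" jump. Their simulations showed that such nodes are unidirectionally pinned, and they found a spacing proportional to the CV restitution length. Other nodal behaviors of coupled voltage and calcium alternans are studied in Ref. [6].

To our knowledge, unidirectional pinning has not been proved, and no law gives the node positions after a general parameter history. The closest rigorous work concerns one front of a nonlocal bistable equation under a constant bias. Bates, Fife, Ren and Wang found an area criterion for its pinning [7], which Anderson, Faye, Scheel and Stauffer evaluated for the cubic [8]. That theory rests on a comparison principle, which CV restitution destroys. Moreover, the bias on a cardiac node is not given: it is produced by the tissue and the nodes upstream.

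In this Letter, we derive the motion of any finite number of nodes from the maps of Ref. [4]. We identify a load on each node and show that the node is pinned while this load lies in a symmetric window. One-way motion arises because a load cannot leave the lower end of the window unless the preceding load has left the upper end. This gives an exact memory law for slow protocols and a counterexample for fast ones. Proofs are in the End Matter.

We consider a cable $0\le x\le L$ paced at $x=0$. As in the figures of Ref. [4], we omit APD restitution and take the electrotonic kernel to be symmetric ($\beta=w=0$ there). The amplitudes of calcium, APD and diastolic interval then obey

$$c_{n+1}=-rc_n+c_n^3+\alpha d_n,\qquad a_n=\gamma Gc_n,\qquad d_n=-a_n+Ka_n. \tag{1}$$

The operator $G$ has kernel $J_\xi(x-x')+J_\xi(x+x')+J_\xi(2L-x-x')$, where $J_\xi$ is the Gaussian density of standard deviation $\xi$. CV restitution enters through $Ka(x)=\Lambda^{-1}\int_0^xe^{(x'-x)/\Lambda}a(x')\,dx'$. With $u_n=(-1)^nc_n$ and $\eta=\alpha\gamma>0$,

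$$u_{n+1}=f(u_n)+\eta Gu_n-\eta b_n,\qquad b_n=KGu_n,\qquad f(u)=ru-u^3. \tag{2}$$

The field $b_n$ measures alternans of the local activation interval. We let $\xi\to0$ at fixed $\Lambda$ and $L$, and write

$$\mu=r-1>0,\quad M=\mu+\eta,\quad s=\sqrt{\mu/3},\quad S=\sqrt{M/3},$$
$$g(u)=u^3-\mu u,\qquad P(u)=Mu-u^3.$$

Away from the nodes, $G$ acts as the identity and a steady state satisfies $P(u)=\eta b$. For $|y|<y_f\equiv2S^3/\eta$, let $U_-(y)<U_0(y)<U_+(y)$ be the roots of $P(u)=\eta y$. Take nodes $0<x_1<\dots<x_N<L$, and put $x_0=0$, $x_{N+1}=L$ and $\sigma_k=(-1)^{k-1}$. The *outer profile* $\bar U$ is defined by

$$\bar U=\sigma_kU_+(\sigma_kB)\ \text{ on }(x_{k-1},x_k),\qquad \Lambda B'=\bar U-B,\qquad B(0)=0. \tag{3}$$

This is the $\xi=0$ form of the profile equation of Ref. [4]. We call a configuration of nodes and parameters *admissible* if Eq. (3) has a solution with $|B|<y_f$ on $[0,L]$. The *load* on node $k$ is $y_k=\sigma_kB(x_k)$, with $y_0=0$.

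Let $y_*=y_f$ if $\mu\le\eta/2$ and $y_*=\sqrt\mu$ otherwise. Since $U_+-y=U_+(U_+^2-\mu)/\eta$, the function $\sigma_kB$ increases across the $k$th interval from $-y_{k-1}$ to $y_k$, and stays in $(-y_*,y_*)$. In particular, every configuration is admissible when $\mu>\eta/2$. Integration gives

$$x_k-x_{k-1}=\Lambda\,[T(y_k)-T(-y_{k-1})],\qquad y_k>-y_{k-1}, \tag{4}$$

where, with $U=U_+(y)$,

$$T(y)=\int_0^y\frac{dy'}{U_+(y')-y'}=\frac M\mu\ln\frac{\sqrt M}{U}+\frac{\eta-2\mu}{2\mu}\ln\frac{U^2-\mu}{\eta}. \tag{5}$$

For $\mu>\eta/2$ we set $T(y)=\infty$ when $y\ge\sqrt\mu$.

Near a node, $b$ is constant on the scale $\xi$. In the variable $z=(x-x_k)/\xi$, the function $\phi=\sigma_ku$ solves

$$g(\phi)=\eta\,(J*\phi-y),\qquad J=J_1, \tag{6}$$

with $y=y_k$. This is the problem of Refs. [7,8]. It has a stationary front for $|y|\le y_c$, where

$$Z(y_c)=3\mu^2,\qquad Z(y)\equiv U_0(y)\,[4M-3U_0(y)^2]^{3/2}. \tag{7}$$

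The function $Z$ is odd and increasing, and $U_0(y_c)<s$. Hence $y_c<y_f$: arbitrarily short-ranged coupling releases a node strictly before the outer branch ends. Our first result holds for all $\mu,\eta>0$.

**Theorem 1.** *Fix the nodes and parameters.*

*(a) Suppose the configuration is admissible and $|y_k|<y_c$ for $k=1,\dots,N$. For all small $\xi$, Eq. (2) has a stationary profile that jumps exactly at the $x_k$, satisfies $\sigma_ku>s$ on the $k$th interval, and tends to $\bar U$ away from the nodes. The asymmetry of the $k$th jump, $\big||u(x_k^+)|-|u(x_k^-)|\big|/s$, tends to the root $\Delta\in[0,1)$ of*

$$\Delta\,(4-\Delta^2)^{3/2}=\sqrt3\,|Z(y_k)|/\mu^2. \tag{8}$$

*The profile is asymptotically stable in the supremum norm if $3\max\bar U^2<r+1$.*

*(b) Conversely, suppose stationary profiles with $\sigma_ku\ge s$ on each interval exist along a sequence $\xi\to0$. Then Eq. (3) is solvable on $[0,x_N]$, and $|y_k|\le y_c$ for all $k\le N$.*

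The condition $|u|\ge s$ in (b) is necessary for stability, since $f'(u)>1$ for $|u|<s$. The stability condition in (a) follows from $3U_+(-y_c)^2<r+1$. This holds for the values $\eta=0.4$ and $r=1.16,\,1.2,\,1.26$ used in Ref. [4].

Equation (8) describes the whole passage from the symmetric jump at zero load to the normal jump, $\Delta=1$, at $y_k=y_c$. For the pattern in which every load equals $y_c$, Eq. (4) gives

$$x_1=\Lambda T(y_c),\qquad x_{k+1}-x_k=\Lambda\,[T(y_c)-T(-y_c)]. \tag{9}$$

These prefactors depend only on $\mu/\eta$. When this ratio is small, $x_1\simeq\frac38(\mu/\eta)^2\Lambda$.

The prefactors are infinite when $\mu>\eta/2$ and $y_c\ge\sqrt\mu$. Factoring $P(u)-\eta\sqrt\mu$ turns this condition into $(\Sigma-1)(\Sigma+3)^3\le48$, with $\Sigma=\sqrt{1+4\eta/\mu}$. Thus for $\mu/\eta$ above about $3.05$, every configuration lies inside the pinning window, whatever the value of $\Lambda$.

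We now let $r$ and $\Lambda$ change from beat to beat. From here on we assume

$$3\mu+4\eta<1, \tag{10}$$

which makes $f$ increasing over the range of amplitudes that occur. This is a near-onset condition, and it allows every ratio $\mu/\eta$.

**Theorem 2.** *Let $\mathcal C$ be a compact set of admissible configurations satisfying (10). Let $u_0$ be uniformly within $\delta_0$ of the outer profile of a configuration in $\mathcal C$, or of its stationary profile from Theorem 1. Suppose that, for some constant $\Gamma$,*

$$|r_{n+1}-r_n|+|\Lambda_{n+1}-\Lambda_n|\le\Gamma\xi,\qquad \sum_n|r_{n+1}-r_n|\le\Gamma.$$

*There are constants $\delta_0,V,W>0$, independent of $\xi$ and $\Gamma$, for which the following holds for small $\xi$ as long as the configuration stays in $\mathcal C$.*

*There are nodes $x_k(n)$, each moving at most $V\xi$ per beat, such that $u_n$ has sign $\sigma_k$ on the $k$th interval except within $W\xi$ of a node.*

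*For each $\delta>0$ there are $C,v>0$, independent of $\xi$, that bound the displacement $\Xi=[x_k(n_1)-x_k(n_0)]/\xi$ as follows. If, throughout $n_0\le n\le n_1$,*

- *(i) $y_k\ge-y_c+\delta$, then $\Xi\le C$;*
- *(ii) $y_k\le y_c-\delta$, then $\Xi\ge-C$;*
- *(iii) $y_k\ge y_c+\delta$, then $\Xi\le C-v(n_1-n_0)$;*
- *(iv) $y_k\le-y_c-\delta$, then $\Xi\ge-C+v(n_1-n_0)$.*

The four alternatives have no preferred direction. The direction comes from Eq. (4). Since $y_1>0$, the first node never retreats from the pacing site by more than $O(\xi)$, however large $\Gamma$ is. Since $y_k>-y_{k-1}$, a later node can retreat only while the node before it is overloaded. Slow driving never builds up such an overload, which leads to our main result.

**Theorem 3.** *Let $r(t)>1$ and $\Lambda(t)>0$ be Lipschitz on $[0,1]$ and satisfy (10). Apply them at $t=\theta n$, where $\theta/\xi\to0$. Start as in Theorem 2, with all $|y_k|<y_c$. Put $X_0=Y_0=0$ and define recursively*

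$$X_k(t)=\min\Big\{x_k(0),\ \min_{t'\le t}\hat X_k(t')\Big\},\qquad \hat X_k=X_{k-1}+\Lambda\,[T(y_c)-T(-Y_{k-1})], \tag{11}$$

*where $Y_k$ are the loads of the nodes $X_k$. Suppose this configuration stays admissible. Then $x_k(n)-X_k(\theta n)\to0$ as $\xi\to0$, uniformly in $0\le\theta n\le1$.*

Admissibility is automatic for $\mu>\eta/2$. Otherwise it asks only that $|B|$ not reach $y_f$ beyond the last node, where the outer branch would end.

Equation (11) is a chain of one-sided play operators of hysteresis theory [9]. It shows that the nodes never collide and that none of them retreats. The first node remembers a single number, the smallest value that $\Lambda T(y_c)$ has taken.

This also suggests an explanation of the path dependence in Fig. 3 of Ref. [4]. For $\eta=0.4$, Eqs. (5) and (7) give $\Lambda T(y_c)\approx1.32$ at the start $(r,\Lambda)=(1.16,30)$, and $1.44$ at the end $(1.26,14)$. The value at the corner $(1.16,14)$ is $0.62$. The node should therefore move on the path through this corner and stay put on the other path, as was observed. The comparison is only qualitative, because those runs have $\xi=1$ and violate (10).

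Slowness cannot be dropped.

**Corollary.** *Let $\eta/2<\mu<3\eta$ and assume (10). There are a stable stationary two-node profile and a monotone decrease of $\Lambda$ that moves the second node away from the pacing site by a distance bounded below independently of $\xi$.*

In conclusion, for $\xi\ll\Lambda$ the stationary patterns, their spacing and their hysteresis all follow from the load recursion (4) and the threshold (7). This yields three testable predictions. A node that has stopped moves again only when $\hat X_k$ falls below its earlier record. The asymmetry of its jump measures its load through Eq. (8). Finally, an abrupt steepening of CV restitution can push a closely spaced pair of nodes in opposite directions.

The results have limits. They are asymptotic in $\xi/\Lambda$, assume $\beta=w=0$, and do not describe the creation of nodes. The law of motion is proved only under (10), so at the coupling used in Ref. [4] we have established the stationary theory but not Eq. (11). We have not tested the predictions in an ionic model. Within these limits, slow pacing protocols cannot push a node out through the far end of the cable, and a sufficiently strong calcium instability prevents them from moving it at all.

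## End Matter

### Appendix A: A single front

Lemma 1 is due to Refs. [7,8]. We include a short proof in our notation.

**Lemma 1.** *For $|y|\le y_c$, Eq. (6) has a strictly decreasing solution $\phi_y$ with $\phi_y(\mp\infty)=U_\pm(y)$. It is continuous except for a jump at $0$ from $p\ge s$ to $q\le-s$. The number $m=-(p+q)$ satisfies $|m|\le s$ and $m(4\mu-3m^2)^{3/2}=Z(y)$. If $|y|<y_c$, then $p>s$ and $q<-s$. If $y=y_c$, then $(p,q)=(s,-2s)$.*

*Proof.* Let $H(h)$ be the largest root of $g=h$ for $h\ge-2s^3$, and let $H(h)=s$ otherwise. Put $h=\eta(J*\phi-y)$. Consider the map sending $\phi$ to $H(h)$ on $z<0$ and to $-H(-h)$ on $z\ge0$. It preserves order and preserves nonincreasing functions. It lowers the constant $U_+$ and raises the constant $U_-$. Iteration from $U_+$ therefore converges to a nonincreasing fixed point $\phi$.

The limit $l=\phi(-\infty)\ge s$ satisfies $l=H(\eta(l-y))$. Since $U_0<s<U_+$, we have $P(s)>\eta y$, which excludes the constant part of $H$. Hence $l=U_+$, and likewise $\phi(+\infty)=U_-$.

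We evaluate the Stieltjes integral $\int h\,d\phi$ in two ways. Evenness of $J$ gives $\int(J*\phi)\,d\phi=(U_-^2-U_+^2)/2$. On the other hand, $h=g(\phi)$ wherever $\phi$ varies continuously, and the jump contributes $h_0(q-p)$, where $h_0=h(0)$. Equating the two,

$$\int_{U_-}^{U_+}[\eta y-P(u)]\,du=\int_q^p[g(u)-h_0]\,du,\qquad p=H(h_0),\quad q=-H(-h_0).$$

A monic cubic with roots $e_1\le e_2\le e_3$ of zero sum has integral $e_2(e_3-e_1)^3/4$ over $[e_1,e_3]$. The left side is therefore $Z(y)/4$.

The right side has derivative $-(p-q)<0$ with respect to $h_0$. For $|h_0|\le2s^3$ it equals $m(4\mu-3m^2)^{3/2}/4$, which is $\pm3\mu^2/4$ at $h_0=\mp2s^3$. Thus $|y|\le y_c$ forces $|h_0|\le2s^3$, with strict inequality when $|y|<y_c$. Since $h$ is strictly decreasing, the constant part of $H$ is never used, and $\phi$ solves Eq. (6). ∎

Define $Q_y\phi=f(\phi)+\eta J*\phi-\eta y$. Under (10), this map preserves order on functions with $|\phi|\le\sqrt{r/3}$, and $\sqrt{r/3}>2S>|U_\pm|$.

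**Lemma 2.** *Assume (10), and let $y=y_c+\delta<y_f$ with $\delta>0$. There are $\rho>0$ and an integer $j_0$ such that $Q_y^{j_0}\phi_{y_c}\le\phi_{y_c}(\cdot+\rho)$.*

*Proof.* Write $\phi=\phi_{y_c}$ and $v_j=Q_y^j\phi$. Since $v_1=\phi-\eta\delta$, we have $U_-(y)\le v_j\le\phi-\eta\delta$ for $j\ge1$. By uniform continuity of $\phi$ on each half-line, the claim holds outside $[-\rho,0)$ when $\rho$ is small.

On $[-\rho,0)$ we use $h(0)=-2s^3$. For small $\rho$,

$$v_{j+1}\le f(v_j)-2s^3-\tfrac12\eta\delta=v_j-(v_j-s)^2(v_j+2s)-\tfrac12\eta\delta.$$

So $v_j$ falls by at least $\eta\delta/2$ per step until it is below $-2s$. Since $f$ is increasing, it is afterwards at most $-2s-\eta\delta/2$. This is less than $\phi(\cdot+\rho)$ for small $\rho$, because $\phi(0^+)=-2s$. ∎

### Appendix B: Proof of Theorem 1

*Existence.* Let $\phi_y^\infty$ be the step function with the same limits as $\phi_y$. Set

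$$u^0=\bar U+\sum_k\sigma_k\,(\phi_{y_k}-\phi^\infty_{y_k})\big((x-x_k)/\xi\big),\qquad \mathcal R(u)=g(u)-\eta Gu+\eta KGu.$$

Then $KGu^0\to B$ uniformly. Along any sequence of points we may assume that the distance to the nearest node is either $O(\xi)$ or much larger than $\xi$. The residual $\mathcal R(u^0)$ reduces to Eq. (6) in the first case and to $P(\bar U)=\eta B$ in the second. Hence $\mathcal R(u^0)\to0$ uniformly.

Differentiating Eq. (6) away from the jump gives

$$g'(\phi)|\phi'|-\eta J*|\phi'|=\eta(p-q)J>0.$$

Here $g'(\phi)$ is bounded below by a positive constant, so $\phi'$ is bounded and vanishes at infinity. Put $\chi=\chi_0+\sum_k|\phi'_{y_k}|((x-x_k)/\xi)$, with $\chi_0>0$ constant. Up to $o(1)$, the function $[g'(u^0)-\eta G]\chi$ equals $\eta(p-q)J+\chi_0[g'(\phi)-\eta]$ near a node and $\chi_0(3\bar U^2-M)$ elsewhere. Since $g'(\phi)-\eta$ has positive limits at infinity, for small $\chi_0$ there is $\kappa>0$ with

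$$[g'(u^0)-\eta G]\chi\ge3\kappa\chi. \tag{B1}$$

We control $K$ by an exponential weight, using

$$Ke^{Ax}\le e^{Ax}/(1+A\Lambda). \tag{B2}$$

Let $\Psi=\chi e^{Ax}$, with $A$ so large that $\eta KG\Psi\le\kappa\Psi$. The weight changes (B1) only by $O(\xi)$. Choose $\iota>0$ with $\iota\max g'(u^0)<1$. In the norm $\sup|\cdot|/\Psi$, the map $u\mapsto u-\iota\mathcal R(u)$ then has Lipschitz constant at most $1-\iota\kappa$ on a ball about $u^0$ of radius independent of $\xi$. It has a fixed point $u=u^0+o(1)$, continuous on each interval. Lemma 1 with $|m|=s\Delta$ gives Eq. (8).

*Stability.* The linearized map is $I-\mathcal L-\eta KG$, where $\mathcal L=g'(u)-\eta G$ is self-adjoint on $L^2$. The Schur test with the function $\chi$ and (B1) give $\mathcal L\ge2\kappa$. The operator $G$ differs by $o(1)$ from a Neumann heat operator, which is positive. Therefore

$$\mathcal L\le3\max\bar U^2-\mu+o(1)<2,$$

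and $\|I-\mathcal L\|\le1-\kappa'$ for some $\kappa'>0$.

Conjugation by $e^{Ax}$ changes $G$ by $O(\xi)$ and reduces the norm of $K$ to at most $1/(1+A\Lambda)$. Taking $A$ large shows that the spectral radius on $L^2$ is less than one.

On $L^\infty$, the linearization is multiplication by $f'(u)$ plus a compact operator, and $\sup|f'(u)|<1$. Any spectrum on or outside the unit circle would consist of eigenvalues, and these would also be $L^2$ eigenvalues. So there is none, and the linearization principle gives asymptotic stability.

*Converse.* The profiles are uniformly bounded, since $|g(u)|\le2\eta\sup|u|$. The fields $b$ are uniformly Lipschitz, so $b\to\bar b$ along a subsequence. Near any interior point $x$, the function $Gu$ is uniformly Lipschitz on the scale $\xi$. On each interval, $u$ is a continuous function of $Gu-b$. Rescaling about $x$ therefore gives a bounded solution $\phi$ of Eq. (6) with $y=\sigma_k\bar b(x)$.

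For such a solution, $P(l)\ge\eta y$ when $l$ is its supremum or its upper limit at $+\infty$. Likewise $P(l)\le\eta y$ when $l$ is its infimum.

At a node, $\phi\ge s$ on the left and $\phi\le-s$ on the right. Suppose $y>y_c$, and choose $y'$ with $y_c<y'<\min(y,y_f)$. The inequalities above give $\phi\le U_+(y')$ and $\limsup_{+\infty}\phi\le U_-(y')$. Hence $\phi$ lies below a translate of $\phi_{y_c}$.

Equation (6) is invariant under $(\phi,y,\mu,\eta)\mapsto(\nu\phi,\nu y,\nu^2\mu,\nu^2\eta)$. Taking $\nu$ small, we may assume (10) and that $f$ is increasing on the range of $\phi$. Since $\phi\le Q_{y'}\phi$, Lemma 2 moves the translate arbitrarily far to the left. This contradicts $\phi\ge s$ on $z<0$. By symmetry, $|\bar b(x_k)|\le y_c$.

Between nodes, $\phi\ge s$ everywhere. If $|y|<y_c+\delta$ with $\delta$ small, then $U_0(y)<s$, and the same inequalities force $\phi\equiv U_+(y)$. So $\bar b$ solves Eq. (3) wherever $|\bar b|<y_c+\delta$. Proceeding from $\bar b(0)=0$, the function $\sigma_k\bar b$ increases on each interval. If it passed $y_c$, it could not return to $y_c$ by the next node. Hence $\bar b=B$ on $[0,x_N]$. ∎

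### Appendix C: Moving nodes stay sharp

We prove the first assertion of Theorem 2. The main task is to show that a moving node leaves no islands of the old phase behind it.

On $\mathcal C$, the field $B$ and the pieces of $\bar U$ are Lipschitz in $x$ and in the configuration. Choose constants as follows.

- Take $0<\varepsilon<S/2$ with $\eta|B|\le\eta y_f-9\varepsilon$, and put $R=S+2\varepsilon$.
- Take $\kappa>0$ with $f'\ge1-\eta+\kappa$ for $|u|\le S-\varepsilon$, and $f'\le1-\eta-\kappa$ for $|u|\ge S+\varepsilon$.
- Take $z_0\ge2$ such that $J$ has mass $t_0\le\min(\varepsilon,\kappa)$ outside $[-z_0,z_0]$.
- Take $\zeta>0$ less than a fifth of every interval length.

The constants $\tau\le\varepsilon$, $W$, $V=W+z_0$, $\lambda$, $A$, $C_1$ and $C_2$ are fixed below, in that order. Write

$$F_y(u)=u+P(u)-\eta y,\qquad \psi_n=\sum_ke^{-\lambda|x-x_k(n)|/\xi},\qquad \omega_n=\omega_0(1-\kappa/2)^n+C_2\xi,$$

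where $\omega_0=\tau e^{-AL}/8$. Since $F_B(S)\ge S+9\varepsilon$ for either sign of $B$, we have $|\bar U|\ge S+9\varepsilon$.

We prove four statements together by induction on $n$.

- **(H1)** $|u_n|\le\sqrt{r/3}$.
- **(H2)** $\sigma_ku_n\ge R-\tau$ on the $k$th interval, at distance more than $W\xi$ from the nodes.
- **(H3)** For $|x-x_k|\le\zeta$ and $1\le\ell\le2$, the difference $D(x)=\sigma_k[u_n(x+\ell\xi)-u_n(x)]$ is at most $\tau$. If $|u_n(x)|\le R$, it is at most $-\tau$.
- **(H4)** $|u_n-\bar U_n|\le C_1\psi_n+\omega_ne^{Ax}$.

These hold at $n=0$ with $\delta_0=\omega_0/2$, provided $\tau$ is small and $W$ and $C_1$ are large. For a stationary initial profile, (H3) follows because $\phi_{y_k}$ is strictly decreasing and $|u_0|\le R$ only for bounded $z$.

Assume the four statements at beat $n$. By (H4),

$$|b_n-B_n|\le\omega_ne^{AL}+O(\xi), \tag{C1}$$

so $\eta|b_n|\le\eta y_f-8\varepsilon$.

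*Range.* Since $P(\sqrt{r/3})<P(2S)=-\eta y_f$, we get $|u_{n+1}|\le\sqrt{r/3}-8\varepsilon$. This gives (H1), because $r$ changes by only $O(\xi)$.

*No new nodes.* At distance at least $V\xi$ from the nodes, (H2) and the monotonicity of $f$ give

$$\sigma_ku_{n+1}\ge S+8\varepsilon-2\eta t_0-o(1)>R+\varepsilon. \tag{C2}$$

*Steepness.* For $\zeta/2\le|x-x_k|\le2\zeta$, (H4) and (C1) put $u_{n+1}$ within $\tau/4+o(1)$ of $\bar U_n$. With (C2), this gives (H3) there.

For $|x-x_k|<\zeta/2$, take $\sigma_k=1$. Since $b_n$ is Lipschitz, the new difference is

$$D^+=\varphi D+\eta E+o(1),\qquad E=\int J(z)\,D(x+\xi z)\,dz\le\tau+o(1),$$

where $\varphi\in[0,r]$ is a divided difference of $f$. If $E\le-4\tau/\eta$, then $D^+\le(r-4)\tau+o(1)\le-\tau$, as required.

Otherwise, $D\le\tau$ implies $\int J|D|=O(\tau)$. We claim that $u_n$ then oscillates by $O(\tau)$ on $|z|\le z_0$. In units of $\xi$, take $z\in[-z_0-2,-z_0-1]$ and $j=\lceil2z_0+3\rceil$. Chaining the inequality $D\le\tau$ with steps in $[1,2]$ gives

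$$u_n(z+j\ell)-O(\tau)\le u_n\le u_n(z)+O(\tau)\quad\text{on }[-z_0,z_0].$$

The difference $u_n(z)-u_n(z+j\ell)$ is a sum of $j$ values of $-D$. Its average over $z$ is $O(\tau)$, because $J$ is bounded below on bounded sets. This proves the claim. We fix $\tau$ so small that the oscillation is at most $\varepsilon$. Two cases remain.

First suppose $|u_n(x)|\le S-2\varepsilon$. Then $\varphi\ge1-\eta+\kappa$, and $D\le-\tau$ on $|z|\le z_0$. Hence

$$D^+\le-\tau(1+\kappa-2\eta t_0)+o(1)\le-\tau.$$

Now suppose $|u_n(x)|>S-2\varepsilon$. The value $u_{n+1}(x)$ is within $\varepsilon$ of $F_{b_n}(u_n(x))$, and $0\le F'\le2$. So $|u_{n+1}(x)|\ge S+3\varepsilon>R$, and we need only show $D^+\le\tau$. If $|u_n(x)|\le R$, then $D<0$ and $D^+\le\eta\tau+o(1)$. If $|u_n(x)|>R$, then $\varphi\le1-\eta-\kappa$ and $D^+\le(1-\kappa)\tau+o(1)$. This completes (H3).

*The new node.* Define

$$x_k(n+1)=\inf\{x\ge x_k(n)-V\xi:\ \sigma_ku_{n+1}(x)\le R\}.$$

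By (C2), this point is within $V\xi$ of $x_k(n)$. Start from a point where $\sigma_ku_{n+1}\le R$ and take $i$ steps to the right, of lengths in $[\xi,2\xi]$. By (H3), the value reached is at most $\max(R-i\tau,\,-R+\tau)$. This proves (H2), provided $W\ge2+2\max_{\mathcal C}R/\tau$.

*The outer estimate.* Within $2V\xi$ of a node, (H4) holds once $C_1e^{-3\lambda V}\ge2$. Elsewhere, $u_n$ and $\bar U_n$ have the same sign and modulus at least $S+\varepsilon$. Subtract the identity $\bar U=f(\bar U)+\eta\bar U-\eta K\bar U$ from Eq. (2). The error $e_n=u_n-\bar U_n$ satisfies

$$|e_{n+1}|\le(1-\eta-\kappa)|e_n|+\eta G|e_n|+\eta KG|e_n|+O(\psi_n)+O(\xi).$$

The last two terms come from $G\bar U_n-\bar U_n$ and $\bar U_{n+1}-\bar U_n$. We also have

$$G\psi_n\le(1+O(\lambda))\psi_n,\qquad \psi_n\le e^{\lambda V}\psi_{n+1},\qquad K\psi_n=O(\xi/\lambda).$$

Choose $\lambda$ small and, using (B2), $A$ large. Both terms of (H4) then contract by the factor $1-\kappa/2$, up to additive terms $O(\psi_{n+1})$ and $O(\xi)$. A large $C_1$ absorbs the first, and a large $C_2$ absorbs the second. This closes the induction. ∎

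### Appendix D: Proof of Theorem 2(i)–(iv)

We use fronts as barriers, in the manner of Refs. [10,11], but only in a moving window around each node. Take $\sigma_k=1$. The local map is invariant under $u(x)\mapsto-u(-x)$, $b(x)\mapsto-b(-x)$, and the argument uses only local bounds on $b$. So it suffices to prove (i) and (iii).

Put $\bar y=-y_c$ in case (i) and $\bar y=y_c$ in case (iii). Shrink $\delta$ so that $y_c+\delta<y_f$, and let $\delta'=\delta/5$.

Since $r$ has bounded variation, we can split $[n_0,n_1]$ into a bounded number of blocks. On each block, $r$ is as close as we wish to one of finitely many reference values. We evaluate $\bar y$, $U_\pm$, $F$ and $Q$ at that value. It suffices to treat one block. We may discard a bounded number of its beats, since they move the node by $O(\xi)$.

Choose $\zeta'\le\zeta$ so that $B_n\ge\bar y+4\delta'$ in the window $|x-x_k(n)|\le\zeta'$. After a bounded number of beats, (C1) and (H4) give the following in the window, for some constant $W'$:

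$$b_n\ge\bar y+3\delta',\qquad u_n\le U_\pm(\bar y+3\delta')\ \text{ for }\mp(x-x_k)>W'\xi. \tag{D1}$$

Near the node, $u_{n+1}$ is bounded by $F_{\bar y+3\delta'}$ applied to the window supremum of $u_n$, up to an arbitrarily small error. This function contracts the values above $U_+(\bar y+3\delta')$ towards that point. So after a bounded number of further beats,

$$u_n\le U_+(\bar y+2\delta')\quad\text{throughout the window}. \tag{D2}$$

Call the first such beat $n'$.

We now define barriers $v_j$ with jump positions $z_j$. In case (i), let $v_j=\phi_{-y_c}$ and $z_j=0$. In case (iii), use Lemma 2 and set

$$v_{ij_0+j}=(Q^j_{\bar y+\delta'}\phi_{y_c})(\cdot+i\rho),\qquad z_{ij_0+j}=-i\rho,\qquad 0\le j<j_0.$$

In both cases the barriers have these properties:

- $Q_{\bar y+\delta'}v_j\le v_{j+1}$;
- $U_-(\bar y+\delta')\le v_j\le2S$;
- $v_j\le-s$ to the right of $z_j$;
- $v_j>U_+(\bar y+2\delta')$ beyond a fixed distance to the left of $z_j$.

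Let $x^*=x_k(n')+C'\xi$. We claim that, in the window at beat $n=n'+j$,

$$u_n(x)\le v_j\big((x-x^*)/\xi\big). \tag{D3}$$

For $j=0$ and large $C'$, this follows from (D1) and (D2).

Assume (D3) at beat $n$. By (H2), $u_n$ is positive more than $W\xi$ to the left of the node, while $v_j$ is negative to the right of $z_j$. Therefore

$$x_k(n)\le x^*+(z_j+W)\xi. \tag{D4}$$

In the inner half of the window, monotonicity of $f$ gives $u_{n+1}\le Q_{\bar y+\delta'}v_j\le v_{j+1}$. Here the spare $2\eta\delta'$ in (D1) absorbs the Gaussian tail and the mismatch in $r$. In the remaining right part, (D1) gives $u_{n+1}\le U_-(\bar y+\delta')\le v_{j+1}$. By (D4), the remaining left part lies far to the left of the barrier's jump, so (D2) gives $u_{n+1}\le v_{j+1}$ there too.

Thus (D3) and (D4) hold throughout the block. Summing (D4) over the blocks proves (i). It also proves (iii), with $v$ the smallest value of $\rho/j_0$ among the reference values of $r$. ∎

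### Appendix E: Proofs of Theorem 3 and the Corollary

*Theorem 3.* By induction on $k$, the functions $X_k$ are continuous and nonincreasing, and $-y_c<Y_k\le y_c$. They are strictly ordered, since $\hat X_k(t')>X_{k-1}(t')\ge X_{k-1}(t)$ for $t'\le t$. Moreover, $Y_k=y_c$ whenever $X_k=\hat X_k$.

Choose arbitrarily small tolerances $\epsilon_N,\dots,\epsilon_1$, in that order. We require that the configurations with $|x_k-X_k(t)|\le2\epsilon_k$ form a compact admissible set on which (i) applies to every node. The load $y_k$ increases strictly with $x_k$ and depends continuously on the earlier nodes. We may therefore also arrange that, for some $\delta_k>0$,

$$\pm(x_k-X_k)\ge\epsilon_k/2\quad\Longrightarrow\quad\pm(y_k-Y_k)\ge2\delta_k.$$

Suppose there is a first beat $n_1$ at which some $|x_k-X_k|\ge\epsilon_k$. Let $[n_0,n_1]$ be the maximal preceding stretch on which $|x_k-X_k|\ge\epsilon_k/2$. Increments are $o(1)$, so the difference has one sign on this stretch and has modulus $\epsilon_k/2+o(1)$ at $n_0$.

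If the sign is negative, then $y_k\le y_c-2\delta_k$. By (ii), $x_k$ decreases by at most $O(\xi)$. Since $X_k$ is nonincreasing, the difference cannot reach $-\epsilon_k$.

If the sign is positive, then by (i) $x_k$ increases by at most $O(\xi)$. So $X_k$ must fall by at least $\epsilon_k/3$. The stretch therefore lasts a time $t$ bounded below, and it contains an instant at which $Y_k=y_c$. By uniform continuity, $Y_k\ge y_c-\delta_k$ on a subinterval whose length is bounded below. On that subinterval $y_k\ge y_c+\delta_k$. By (iii), the node then travels a distance at least of order $\xi/\theta$, which tends to infinity. This is impossible on a finite cable. ∎

*Corollary.* Here $y_c<\sqrt\mu$, and every configuration is admissible. Choose $\Lambda_1$ and $x_1$ so that $y_1>y_c$. Choose $\Lambda_0>\Lambda_1$ so large that $y_1<y_c$ at $\Lambda_0$.

As $x_2\downarrow x_1$, Eq. (4) gives $y_2\to-y_1$. For a small fixed gap, we therefore have $y_2<0$ on $[\Lambda_1,\Lambda_0]$, with $y_2<-y_c$ at $\Lambda_1$ and $|y_2|<y_c$ at $\Lambda_0$. These inequalities persist when the nodes move by at most some $\epsilon>0$.

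Theorem 1 provides a stationary profile at $\Lambda_0$. It is stable because $3\bar U^2<4M<r$. Starting from it, lower $\Lambda$ linearly to $\Lambda_1$ in $\lfloor\epsilon/(2V\xi)\rfloor$ beats, and then hold it for as many beats. Theorem 2 applies because $V$ does not depend on $\Gamma$, and no node moves by more than $\epsilon$. Using (ii) during the ramp and (iv) during the hold, $x_2$ increases by at least $v\epsilon/(2V)-O(\xi)$. ∎
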